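\documentclass[aps,prb,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\T}{\mathsf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{A short proof that topological actions and invertible subalgebras\\
give all prime Clifford quantum cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Yang, Wang, Tantivasadakarn and Chen constructed $\ZZ_2$ and $\ZZ_p$ Clifford quantum cellular automata (QCAs) in all admissible dimensions, both from topological quantum field theories (TQFTs) and from invertible subalgebras (ISAs). We give a short proof of their results that treats all primes and dimensions together and involves no computation with polynomial matrices. Both constructions rest on the invertibility of one operator $1+K\delta$, which follows from $\delta^2=0$. Once the action is changed by a coboundary, the TQFT QCA equals the layer shift of the ISA followed by a controlled-Pauli circuit. A half-space argument shows that the QCA is Clifford trivial only if the quadratic form in the action is Witt trivial. This fixes the orders and, with Haah's count of the classes, shows that every class occurs. In $4l+1$ spatial dimensions we write the $\ZZ_2$ QCA as an explicit non-Clifford circuit.
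\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Prime & Spatial dimension $d$ & Topological action & Clifford order & Non-Clifford FDQC\\
\hline
$p=2$ & $4l-1$ & $\frac12(A\cup A+A\cup B+B\cup B)$ & $2$ & not addressed\\
$p=2$ & $4l+1$ & $\frac12(A\cup A+A\cup B+B\cup B)$ & $2$ & yes\\
$p\equiv1 \pmod 4$ & $4l-1$ & $\frac kp\,A\cup A$ & $2$ & not addressed\\
$p\equiv3 \pmod 4$ & $4l-1$ & $\frac kp\,A\cup A$ & $4$ & not addressed\\
\hline
\end{tabular}
\caption{The QCAs covered by Theorem~\ref{thm:main}. Here $l\ge1$, $k\neq0$, and the gauge fields have degree $(d+1)/2$.}
\label{tab:summary}
\end{table}

A quantum cellular automaton (QCA) is an automorphism of the local operators on a lattice that moves supports by a bounded distance. In one and two dimensions, finite-depth quantum circuits (FDQCs) and shifts of qudits generate all of them~\cite{GNVW,FH}. New examples appear in three dimensions, as disentanglers of Walker--Wang models~\cite{WW,HFH,Haah3d,Shirley}. The simplest are \emph{Clifford} QCAs, which preserve the Pauli group.

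Let $\mathfrak C(d,p)$ be the group of translation-invariant Clifford QCAs on $\ZZ^d$ with qudits of prime dimension $p$, modulo Clifford circuits and shifts. Ancillas are allowed, and so is passage to a finite-index subgroup of translations. Call $(d,p)$ \emph{admissible} if $d=2m+1\ge3$ and either $p=2$ or $m$ is odd. Haah~\cite[Theorem~1.1]{HaahClass} proved that $\mathfrak C(d,p)$ is isomorphic to the Witt group $W(\FF_p)$ of quadratic forms when $(d,p)$ is admissible, and is zero otherwise.

Fidkowski, Haah and Hastings~\cite{FHH} wrote down qubit QCAs in all odd dimensions. They showed that those in dimension $4l+1$ are non-Clifford circuits, and conjectured that all of them represent the nonzero Clifford class. Sun, Yang, Wang, Tantivasadakarn and Chen~\cite{SYWTC} then gave two cup-product constructions for every admissible $(d,p)$. One starts from a topological quantum field theory (TQFT), the other from an invertible subalgebra (ISA) in the sense of Ref.~\cite{HaahISA}. The following theorem collects the claims of their abstract and their Tables~I and~II, omitting the starred entries, which are conjectures there.

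\begin{theorem}\label{thm:main}
Let $(d,p)$ be admissible, $d=2m+1$, and let $(V,q)$ be a nondegenerate quadratic space over $\FF_p$.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:alpha} defines a Clifford QCA $\alpha_V$ on $\ZZ^d$ that maps the group of $Z$ operators onto the Walker--Wang stabilizer group of the action $\frac1p\int q(A_{m+1})$. Equation~\eqref{eq:isa} defines an ISA $\cA_V$ on $\ZZ^{d-1}$. For the 3-fermion form, both constructions work on arbitrary cellulations, and $\alpha_V^2=1$.
\item[(ii)] In $\mathfrak C(d,p)$, the QCA $\alpha_V$ equals the QCA that shifts a stack of copies of $\cA_V$ by one layer.
\item[(iii)] The map $V\mapsto\alpha_V$ is an isomorphism $W(\FF_p)\to\mathfrak C(d,p)$. In particular, the QCAs in Table~\ref{tab:summary} generate $\mathfrak C(d,p)$ and have exactly the orders listed.
\item[(iv)] If $d=4l+1$, the 3-fermion QCA is an FDQC of non-Clifford gates, on $\ZZ^d$ and on any cellulation of a closed oriented manifold.
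\end{enumerate}
\end{theorem}

In Ref.~\cite{SYWTC}, the cases $p=2$ and $p$ odd are treated separately. Part (ii) is proved for $d=3$ by reducing polynomial matrices with long sequences of gates and applying Haah's criterion on boundary forms~\cite{Haah3d}. In higher dimensions it is argued by comparing boundary algebras. Upper bounds on the orders are obtained by further matrix computations and a result from bounded $K$-theory. For nontriviality and completeness, the match with Haah's groups is offered as evidence.

In this work we replace these computations by identities between bilinear forms on cochains. Part (i) comes from Lemma~\ref{lem:K}, and part (ii) from the single formula~\eqref{eq:key}. We prove injectivity in (iii) directly; we know of no earlier proof for these models when $d>3$. Haah's theorem enters only through the number of elements of $\mathfrak C(d,p)$, and only to deduce surjectivity. The other inputs are classical: the identities for higher cup products, the Witt groups of prime fields, Hilbert's syzygy theorem and the Bass--Heller--Swan theorem. No lemma of Ref.~\cite{SYWTC} is assumed.

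Several ideas are borrowed. The operators that define the two constructions are those of Ref.~\cite{SYWTC}, which builds on Refs.~\cite{HFH,Haah3d,Shirley,HaahISA,FHH}. Lemma~\ref{lem:circuits}(c) is due to Ref.~\cite{HFH}. The proof of (iv) uses the linking-number unitary of Refs.~\cite{Pumping,FHH} and a $\ZZ_4$ phase that appears in Ref.~\cite{SYWTC}; Ref.~\cite{NonClifford} gives circuits for a wider class of actions. A circuit relating the TQFT and ISA versions of the three-dimensional semion QCA is found in Ref.~\cite{Semion}. Our proof of injectivity specializes Ranicki's algebraic surgery~\cite{Ranicki} and the Novikov--Ranicki splitting argument~\cite{Novikov,RanickiLower}, which also underlies Refs.~\cite{HaahClass,YangCat}. We prove the case we need in full.

\subsection*{Organization of the paper}

Sec.~\ref{sec:notation} fixes notation and proves two preliminary lemmas. Sec.~\ref{sec:tqft} constructs the QCAs and proves (iv). Sec.~\ref{sec:isa} constructs the ISAs, completing (i). Sec.~\ref{sec:equiv} proves (ii), and Sec.~\ref{sec:order} proves (iii).

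\section{Notation}\label{sec:notation}

\subsection{Pairings and cup products}

Let $C$ be the complex of finitely supported $V$-valued cochains on a $D$-dimensional lattice. A star denotes the finitely supported dual. All maps and bilinear forms are \emph{local}: their matrix elements vanish beyond a fixed distance. ``Invertible'' means that the inverse is local too. On $\ZZ^D$, everything is invariant under a finite-index subgroup of translations.

A \emph{pairing of degree $N$} is a bilinear form $\beta(a,y)$ that vanishes unless $|a|+|y|=N$, where $|a|$ is the cochain degree. It is \emph{perfect} if $a\mapsto\beta(a,\cdot)$ is invertible. Put
\begin{equation}
(\partial\beta)(a,y)=\beta(\delta a,y)+(-1)^{|a|}\beta(a,\delta y),\qquad
\beta^\T(a,y)=(-1)^{|a||y|}\beta(y,a).
\end{equation}
Then $\partial^2=0$, and $\partial$ commutes with $\T$. We call $\beta$ \emph{closed} if $\partial\beta=0$.

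We use integral cup-$i$ products~\cite{Steenrod,ChenTata}, with $\cup_0=\cup$, $\cup_{-1}=0$ and
\begin{equation}\label{eq:cupi}
\delta(a\cup_iy)=\delta a\cup_iy+(-1)^{|a|}a\cup_i\delta y+(-1)^{|a|+|y|-i}a\cup_{i-1}y+(-1)^{|a||y|+|a|+|y|}y\cup_{i-1}a .
\end{equation}
For a bilinear form $\nu$ on $V$ with transpose $\nu^t$, let $I_\nu(a,y)=\int\nu(a\cup y)$ and $I^1_\nu(a,y)=\int\nu(a\cup_1y)$, where $\nu$ multiplies the coefficients. Integrating Eq.~\eqref{eq:cupi} gives
\begin{equation}\label{eq:cup1}
\partial I_\nu=0,\qquad \partial I^1_\nu=(-1)^D\bigl(I_\nu-I_{\nu^t}^\T\bigr).
\end{equation}
On $\ZZ^D$ the cup product pairs each cell with exactly one complementary cell, so $I_\nu$ is perfect when $\nu$ is nondegenerate.

\subsection{Splittings of the action}

Choose a bilinear form $\phi$ with $q(v)=\phi(v,v)$. Nondegeneracy of $q$ means that $b=\phi+\phi^t$ is nondegenerate. The action and its symmetrization are the closed pairings
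\begin{equation}
\psi=I_\phi,\qquad \omega=\psi+\psi^\T .
\end{equation}

\begin{defn}
A \textbf{splitting} of a closed pairing $\omega=\omega^\T$ is a decomposition $\omega=\mu+\partial h$ with $\mu$ perfect.
\end{defn}

By Eq.~\eqref{eq:cup1}, one splitting on $\ZZ^D$ is $\mu=I_b$, $h=-(-1)^DI^1_{\phi^t}$. For $V=\FF_p$ and $q(v)=kv^2$, this is the \emph{$\ZZ_p^{(k)}$ splitting}
\begin{equation}\label{eq:Zp}
\psi=k\int a\cup y,\qquad \mu=2k\int a\cup y,\qquad h=-(-1)^Dk\int a\cup_1y .
\end{equation}

For the 3-fermion form $A^2+AB+B^2$ over $\FF_2$, we allow any regular cellulation $M$ of a manifold, with bounded local geometry. Species $A$ lives on $M$ and species $B$ on the dual cellulation. Write $a^A\cdot y^B$ for the intersection pairing; on $\ZZ^D$ it is identified with $\int a^A\cup y^B$. The action and the \emph{3-fermion splitting} are
\begin{equation}\label{eq:3F}
\psi=a^A\cdot y^B+\sum_{s=A,B}\int a^s\cup y^s,\qquad
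\mu=a^A\cdot y^B+y^A\cdot a^B,\qquad
h=\sum_{s=A,B}\int a^s\cup_1y^s .
\end{equation}

Given a splitting, define an operator $K$ of degree $-1$ by $\mu(Ku,y)=(h-h^\T)(u,y)$.

\begin{lemma}\label{lem:K}
The operator $1+K\delta$ is invertible. If $\mu=\mu^\T$, then $K\delta+\delta K=0$.
\end{lemma}

\begin{proof}
Since $\omega=\omega^\T$, we have $\mu^\T=\mu+\partial(h-h^\T)$. Since $\mu$ is closed, this reads $\mu^\T(a,y)=\mu(Ja,y)$ with $J=1+K\delta+\delta K$. Thus $J$ is invertible, and $J=1$ if $\mu=\mu^\T$. Now $J$ commutes with $\delta$, and $\delta^2=0$ gives
\[
(1+K\delta)(1+\delta K)=J,\qquad (1+\delta K)(1+K\delta)=J\,(1+\delta J^{-1}K^2\delta).
\]
Both products are invertible, because $\delta J^{-1}K^2\delta$ squares to zero.
\end{proof}

\subsection{Pauli operators and circuits}

Put one qudit on each basis vector of a space $E$. Pauli operators modulo phases form the space $P=E\oplus E^*$. We write them additively, as $X(x)+Z(\zeta)$, with commutation form
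\begin{equation}
\langle X(x)+Z(\zeta),\,X(x')+Z(\zeta')\rangle=\zeta(x')-\zeta'(x).
\end{equation}
Up to a layer of Pauli gates, a Clifford QCA is an invertible symplectic map of $P$, and we identify the two. A product of commuting local gates is an FDQC. Swapping two copies of a system is a circuit, so stacking agrees with composition in $\mathfrak C(d,p)$. We call QCAs \emph{equivalent} if they have the same class in this group.

\begin{lemma}\label{lem:circuits}
\begin{enumerate}
\item[(a)] A Clifford QCA that fixes every $Z$, or every $X$, is a Clifford circuit.
\item[(b)] Divide the qudits into two families, so that $P=P_0\oplus P_1$. A Clifford QCA that fixes every $X$ in $P_0$, and is the identity on $P_1$ modulo these operators, is a Clifford circuit.
\item[(c)] Two Clifford QCAs on $\ZZ^d$ with the same image of $Z(E^*)$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
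(a) If every $Z$ is fixed, the QCA is $X(x)\mapsto X(x)+Z(\beta(x,\cdot))$ with $\beta(x,y)=\beta(y,x)$. This is a product of commuting controlled-$Z$ and phase gates. The other case is symmetric.

(b) Use gates controlled by the $X$ eigenvalues of family $0$ and acting on family $1$. A product of controlled-$Z$ gates followed by a product of controlled-$X$ gates reproduces the action on $P_1$, and fixes every $X$ in $P_0$. After these gates are undone, the QCA fixes $P_1$ and every $X$ in $P_0$. Apply (a).

(c) The quotient of the two QCAs preserves $Z(E^*)$. By (a), it agrees up to a circuit with $X(x)+Z(\zeta)\mapsto X(gx)+Z(\zeta g^{-1})$, for an invertible matrix $g$ over a Laurent polynomial ring over $\FF_p$. The Bass--Heller--Swan theorem~\cite{BHS} says that $K_1$ of this ring is its group of units. That is, $g\oplus1$ is a product of elementary matrices and a diagonal matrix of monomials. These are controlled-NOT circuits, on-site gates and shifts.
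\end{proof}

\section{Clifford QCAs from TQFTs}\label{sec:tqft}

From now on $p=2$ or $m$ is odd. In this section $D=2m+1$ and $E=C^{m+1}$. On $E\times E$, the operation $\T$ is then the ordinary transpose.

\subsection{Separators and flippers}

The Walker--Wang stabilizer group $\mathcal S_\omega$ is generated by
\begin{equation}\label{eq:WW}
X(\delta a)+Z(\omega(a,\cdot))\quad(a\in C^m),\qquad\text{and the fluxes}\quad Z(\lambda\circ\delta)\quad(\lambda\in(C^{m+2})^*).
\end{equation}
These operators commute, because $\partial\omega=0$ and $\omega=\omega^\T$ give $\omega(a,\delta a')=\omega(a',\delta a)$.

Given a splitting, put
\begin{equation}
G(u)=X(u)+Z(h(u,\cdot)),\qquad U(x)=X(x)+Z(h(\cdot,x)),\qquad Z_a=Z(\mu(a,\cdot)).
\end{equation}
Every Pauli operator is uniquely $U(x)+Z_a$, with $x\in C^{m+1}$ and $a\in C^m$. Define
\begin{equation}\label{eq:alpha}
\alpha(U(x))=U(x),\qquad \alpha(Z_a)=Z_a+G(\delta a).
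\end{equation}
For the splittings \eqref{eq:Zp} and \eqref{eq:3F}, $U$ and $G\circ\delta$ are the hopping and gauge operators of Ref.~\cite{SYWTC}, and $\alpha$ is exactly the QCA defined there.

\begin{prop}\label{prop:qca}
The map $\alpha$ is a Clifford QCA, and it maps $Z(E^*)$ onto $\mathcal S_\omega$. For the 3-fermion splitting, $\alpha^2=1$.
\end{prop}

\begin{proof}
Since $\omega=\mu+\partial h$, the operator $\alpha(Z_a)$ differs from the first generator in Eq.~\eqref{eq:WW} by the flux $\pm Z(h(a,\delta\,\cdot))$. Also, $\alpha(Z_{\delta c})=\pm Z(\mu(c,\delta\,\cdot))$ runs through all fluxes. So the $\alpha(Z_a)$ generate $\mathcal S_\omega$, and in particular they commute. Since $\langle G(u),U(x)\rangle=h(u,x)-h(u,x)=0$, the map $\alpha$ is symplectic.

Next, $G(u)=U(u)+Z_{Ku}$. In the coordinates $(x,a)$ we therefore have
\[
\alpha(x,a)=\bigl(x+\delta a,\ (1+K\delta)a\bigr),
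\]
which is invertible by Lemma~\ref{lem:K}. For the 3-fermion splitting, $\mu=\mu^\T$ gives $\delta K\delta=0$, and hence $\alpha^2=1$ over $\FF_2$.
\end{proof}

\subsection{Dependence on the action}

\begin{lemma}\label{lem:cobdry}
On $\ZZ^d$, suppose that $\omega'=\omega+\partial(\Gamma+\Gamma^\T)$ for some pairing $\Gamma$. Then the QCAs of any splittings of $\omega$ and $\omega'$ are equivalent.
\end{lemma}

\begin{proof}
The map that fixes every $Z$ and adds $Z\bigl((\Gamma+\Gamma^\T)(x,\cdot)\bigr)$ to $X(x)$ is a circuit, by Lemma~\ref{lem:circuits}(a). It carries the generators \eqref{eq:WW} for $\omega$ to those for $\omega'$, up to fluxes. Apply Lemma~\ref{lem:circuits}(c).
\end{proof}

Two choices of $\phi$ differ by an alternating form, which can be written $\nu-\nu^t$. By Eq.~\eqref{eq:cup1}, their actions differ by $I_\nu-I_\nu^\T\pm\partial I^1_{\nu^t}$, so Lemma~\ref{lem:cobdry} applies. Thus the class of $\alpha_V:=\alpha$ depends only on $(V,q)$. Orthogonal sums correspond to stacking. For the hyperbolic plane, $\phi(v,w)=v^Aw^B$, the pairing $\omega$ is already perfect. We may then take $h=0$, so that $\alpha$ fixes every $X$ and is a circuit. Hence
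\begin{equation}\label{eq:hom}
W(\FF_p)\longrightarrow\mathfrak C(d,p),\qquad V\longmapsto\alpha_V,
\end{equation}
is a homomorphism.

\subsection{The $\ZZ_2$ QCA in $4l+1$ dimensions}

We prove Theorem~\ref{thm:main}(iv). Take the 3-fermion splitting on a closed oriented $M$, with $m$ even. The result on $\ZZ^d$ follows from the case of a large torus, because all gates below are given by local formulas.

Equation~\eqref{eq:alpha} can be restated as
\begin{equation}\label{eq:av}
\alpha(v)=v+G(\delta a_v),\qquad\text{where}\quad \mu(a_v,u)=\langle v,G(u)\rangle\ \text{ for all }u .
\end{equation}
If $v$ acts on one species only, then $a_v$ belongs to the other. Let $\mathsf X,\mathsf Z$ denote the actual Pauli unitaries. For $a\in C^m$ of a single species, set
\begin{equation}
\mathsf G(a)=(-1)^{\int a\cup\delta a}\,\mathsf X(\delta a)\,\mathsf Z(h(\delta a,\cdot)).
\end{equation}
By Eq.~\eqref{eq:cupi}, $h(\delta a,\delta a')=\int(a\cup\delta a'+a'\cup\delta a)$ modulo $2$. So $\mathsf G(a)\mathsf G(a')=\mathsf G(a+a')$, and $\mathsf G(a)=1$ when $\delta a=0$.

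Consider the commuting involutions $\mathsf G(c)$ with $c$ of species $B$. A joint eigenvalue is a character of $c$ that is trivial on cocycles. It therefore equals $(-1)^{\mu(g,c)}$ for a unique coboundary $g=\delta a$ of species $A$. The value of $g$ on a cell is measured by the local operator $\mathsf G(c)$ of the dual cell $c$. Let $\Pi_g$ project onto the joint eigenspace, and define the unitary
\begin{equation}
\mathsf W=\sum_{g=\delta a}\mathsf G(a)\,\Pi_g .
\end{equation}
Let $v$ be a Pauli unitary. If it acts on species $B$, it changes $g$ by $\delta a_v$, so $\mathsf Wv\mathsf W^\dagger=\mathsf G(a_v)v$. If it acts on species $A$, conjugation by $\mathsf G(a)$ multiplies it by $(-1)^{\mu(a_v,g)}$, which is the eigenvalue of $\mathsf G(a_v)$. Again $\mathsf Wv\mathsf W^\dagger=\mathsf G(a_v)v$. By Eq.~\eqref{eq:av}, $\mathsf W$ implements $\alpha$.

It remains to express the sign in $\mathsf G(a)$ locally in terms of $g$. For an integer lift $\tilde g$ of $g$, put
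\begin{equation}
Q(\tilde g)=\int\bigl(\tilde g\cup_1\tilde g+\tilde g\cup_2\delta\tilde g\bigr)\pmod 4 .
\end{equation}
Replacing $\tilde g$ by $\tilde g+2y$ changes $Q$ by $2\int(\delta\tilde g\cup_2y+y\cup_2\delta\tilde g)$, by Eq.~\eqref{eq:cupi} with $i=2$. This vanishes because $\delta\tilde g$ is even. We may therefore evaluate $Q$ on $\delta\tilde a$, where $\tilde a$ lifts $a$. Equation~\eqref{eq:cupi} gives
\[
Q=\int\delta\tilde a\cup_1\delta\tilde a=\int(\delta\tilde a\cup\tilde a-\tilde a\cup\delta\tilde a)=-2\int\tilde a\cup\delta\tilde a ,
\]
where the last step uses that $m$ is even. Now take instead the lift with values $0$ and $1$, and regard $g$ as an operator. Then
\begin{equation}
\mathsf W=i^{\,Q(\tilde g)}\;\mathsf X(g)\;\mathsf Z(h(g,\cdot)).
\end{equation}
Each of the three factors is a product of commuting local gates, so $\mathsf W$ is an FDQC. \hfill$\square$

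\section{Invertible subalgebras}\label{sec:isa}

In this section $D=2m$ and $E=C^m$. A subalgebra is \emph{invertible} if each local operator is generated by nearby elements of the subalgebra and of its commutant~\cite{HaahISA}.

Fix a splitting. Let $\chi(a,y)=h(a,y)$ for $|a|\le m$, and $\chi(a,y)=0$ otherwise. Change the action by a coboundary:
\begin{equation}\label{eq:psi0}
\psi_0=\psi-\partial\chi,\qquad \omega_0=\psi_0+\psi_0^\T=\omega-\partial(\chi+\chi^\T).
\end{equation}
Define Pauli operators
\begin{equation}\label{eq:isa}
A(w)=X(w)+Z(\psi_0(\cdot,w)),\qquad \bar A(w)=X(w)+Z(\psi_0(w,\cdot)),\qquad w\in C^m .
\end{equation}
Let $\cA_V$ and $\bar\cA_V$ be their spans; we use the same names for the algebras they generate.

\begin{prop}\label{prop:isa}
The pairing $\omega_0$ is perfect, and $\cA_V$ is an ISA with commutant $\bar\cA_V$.
\end{prop}

\begin{proof}
For $|a|<m$ we have $\omega_0(a,y)=\mu(a,y)$, and by symmetry $\omega_0=\mu^\T$ for $|a|>m$. Let $\Xi$ be the restriction of $\omega_0$ to $C^m\times C^m$. Then
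\[
\Xi(a,y)=\mu(a,y)+(h-h^\T)(\delta a,y)=\mu\bigl((1+K\delta)a,y\bigr),
\]
which is perfect by Lemma~\ref{lem:K}. Since $p=2$ or $m$ is odd, $\Xi(w,y)=\psi_0(w,y)-\psi_0(y,w)$. Hence
\begin{equation}\label{eq:comm}
\langle A(w),\bar A(y)\rangle=0,\qquad \langle A(w),A(y)\rangle=-\Xi(w,y),\qquad \bar A(w)-A(w)=Z(\Xi(w,\cdot)).
\end{equation}
The last equation produces every $Z$ locally, and then Eq.~\eqref{eq:isa} produces every $X$. So $P=\cA_V\oplus\bar\cA_V$ is a local orthogonal decomposition.
\end{proof}

Propositions~\ref{prop:qca} and~\ref{prop:isa} prove Theorem~\ref{thm:main}(i).

These are the ISAs of Ref.~\cite{SYWTC}, up to a circuit. The generators there are $X(w)+Z(\mathcal M(w,\cdot))$, where for $\ZZ_p^{(k)}$ and for the 3-fermion form (with the species relabeled) respectively
\begin{align*}
\mathcal M(w,y)&=k\int y\cup w+\frac k2\int(w\cup_1\delta y-\delta y\cup_1w),\\
\mathcal M(w,y)&=w^A\cdot y^B+\int(w^A\cup y^A+w^A\cup_1\delta y^A)+\int(w^B\cup y^B+\delta y^B\cup_1w^B).
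\end{align*}
Substitute $\int\delta y\cup_1w=\int(y\cup_1\delta w+y\cup w+w\cup y)$, which is Eq.~\eqref{eq:cup1}. In both cases we get $\mathcal M(w,y)-\mathcal M(y,w)=-\Xi(w,y)$. So $\mathcal M(w,y)-\psi_0(y,w)$ is symmetric in $w$ and $y$, and a circuit as in Lemma~\ref{lem:circuits}(a) carries $\cA_V$ to their subalgebra.

\section{Equivalence of the TQFT and ISA constructions}\label{sec:equiv}

We prove Theorem~\ref{thm:main}(ii). Write $\ZZ^d=\ZZ\times\ZZ^{2m}$ and call the first coordinate the height $t$. A cochain is a pair $u=(u^0,u^1)$ of sequences of cochains on $\ZZ^{2m}$. The component $u^0_t$ lives on the horizontal cells in layer $t$. The component $u^1_t$, of degree $|u|-1$, lives on the vertical cells between layers $t$ and $t+1$. With $(\tau w)_t=w_{t+1}$ and $\nabla=\tau-1$,
\begin{equation}
\delta u=(\delta u^0,\ \nabla u^0-\delta u^1).
\end{equation}
The \emph{layer shift} $\Sigma$ acts on a stack of copies of $\cA_V\oplus\bar\cA_V$ by $A(w)\mapsto A(\tau w)$ and $\bar A(w)\mapsto\bar A(w)$. Shifting in the opposite direction gives its inverse.

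Extend pairings on $\ZZ^{2m}$ to sequences by summing over $t$, and set
\begin{equation}
\widehat\beta(u,v)=\beta(u^1,\tau v^0)+(-1)^{|u|}\beta(u^0,v^1).
\end{equation}
By the definition of the cubical cup product, the action on $\ZZ^d$ is $\widehat\psi$. Expanding the definitions gives
\begin{equation}\label{eq:hat}
\partial\widehat\beta=-\widehat{\partial\beta},\qquad
\bigl(\widehat\beta^{\,\T}-\widehat{\beta^\T}\bigr)(u,v)=(-1)^{|u|}\beta^\T(\nabla u^0,v^1)-\beta^\T(u^1,\nabla v^0).
\end{equation}
The first identity gives $\widehat{\psi_0}=\widehat\psi+\partial\widehat\chi$. By Lemma~\ref{lem:cobdry}, we may replace the action by $\widehat{\psi_0}$. Since $\psi_0$ is closed, the second identity gives
\begin{equation}
\widehat{\psi_0}+\widehat{\psi_0}^{\,\T}=\widehat{\omega_0}+\partial H,\qquad H(u,v)=-(-1)^{|u|}\psi_0^\T(u^1,v^1).
\end{equation}
This is a splitting, because $\omega_0$, and hence $\widehat{\omega_0}$, is perfect. Let $\alpha$ be its QCA, which is equivalent to $\alpha_V$.

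The qudits on vertical cells form a stack of copies of the system of Sec.~\ref{sec:isa}. Write $X^0$ for the $X$ operators on horizontal cells. On $(m+1)$-cochains we have $H(u,v)=\psi_0(v^1,u^1)$, so
\[
G(u)=X^0(u^0)+A(u^1),\qquad U(x)=X^0(x^0)+\bar A(x^1).
\]
Thus $\alpha$ fixes $X^0$ and $\bar A$. For an $m$-cochain $a=(w,0)$, Eq.~\eqref{eq:comm} gives $Z_a=A(w)-\bar A(w)$, and $\delta a=(\delta w,\nabla w)$. Equation~\eqref{eq:alpha} now reads
\begin{equation}\label{eq:key}
\alpha(A(w))=A(w)+G(\delta a)=A(\tau w)+X^0(\delta w).
\end{equation}
Let $\Sigma$ act trivially on the horizontal qudits. Then $\alpha\Sigma^{-1}$ fixes $X^0$, and is the identity on the vertical qudits modulo $X^0$. By Lemma~\ref{lem:circuits}(b), it is a circuit. \hfill$\square$

\section{Orders and completeness of the QCAs}\label{sec:order}

We show that the homomorphism \eqref{eq:hom} is injective. A trivialization of $\alpha_V$ will give a ``filling'' of the cochain theory in dimension $2m$. Fillings descend one dimension at a time, and a filling in dimension zero shows that $V$ is Witt trivial.

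\subsection{Fillings}

Let $C$ and $\omega$ be the cochain complex and the symmetrized action on $\ZZ^D$, for any $D\ge0$. Let $R$ be the group ring over $\FF_p$ of a translation subgroup $(N\ZZ)^D$. We place the basis of a finitely generated free $R$-module on this sublattice, so that $R$-linear maps are local.

Suppose we are given a bounded complex $L$ of finitely generated free $R$-modules, a chain map $f:L\to C$, and a pairing $\kappa=\kappa^\T$ of degree $D+1$ on $L$ with $\partial\kappa=f^*\omega$. Form
\begin{equation}\label{eq:T}
\cT^i=L^{i+1}\oplus C^i\oplus(L^{D+1-i})^*,\qquad
\delta(l,c,\lambda)=\bigl(-\delta l,\ \ \delta c+fl,\ \ \kappa(l,\cdot)+\omega(c,f\,\cdot)-(-1)^i\lambda\circ\delta\bigr).
\end{equation}
Here $\delta^2=0$ follows from $\partial\kappa=f^*\omega$ and $(\partial\omega)(c,fl)=0$.

\begin{defn}
The triple $(L,f,\kappa)$ is a \textbf{filling} in dimension $D$ if $\cT$ is acyclic. Equivalently, the \emph{duality map} $\Cone(f)\to L^*$, given by $(l,c)\mapsto\kappa(l,\cdot)+\omega(c,f\,\cdot)$, is an isomorphism on cohomology.
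\end{defn}

In Ranicki's terms~\cite{Ranicki}, a filling is an algebraic Poincar\'e pair with boundary $C$, and $\cT$ is the result of surgery on $C$.

For $u=(l,c,\lambda)$ and $u'=(l',c',\lambda')$ in $\cT$, put $e(u,u')=(-1)^{|u|}\lambda(l')$ and $\Omega=\omega+e+e^\T$, where $\omega$ pairs $c$ with $c'$. We have $(\partial e)(u,u')=-(-1)^{|u|}[\kappa(l,l')+\omega(c,fl')]$. On adding the transpose, the $\kappa$ terms cancel. The $\omega$ terms cancel those produced by $fl$ and $fl'$ in Eq.~\eqref{eq:T}. Therefore
\begin{equation}\label{eq:dOmega}
(\partial\Omega)(u,u')=(\partial\omega)(c,c').
\end{equation}

\begin{lemma}\label{lem:start}
If $\alpha_V$ is trivial in $\mathfrak C(2m+1,p)$, then a filling in dimension $2m$ exists after hyperbolic planes are added to $V$.
\end{lemma}

\begin{proof}
We begin with the usual boundary-algebra argument~\cite{GNVW,Haah3d}. By Sec.~\ref{sec:equiv}, $\Sigma=\gamma s$, where $\gamma$ is a Clifford circuit and $s$ a shift of qudits. Any ancillas are counted as part of $\bar\cA_V$. Let $\gamma_+$ consist of the gates of $\gamma$ at heights $t\ge0$. The QCA $\xi=\gamma_+^{-1}\Sigma$ agrees with $s$ for $t\gg0$ and with $\Sigma$ for $t\ll0$.

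For large $r$, the space $\xi(P_{t>r})$ is thus the Pauli space of a set of qudits, while $\xi(P_{t<-r})$ is $P_{t<-r-1}$ together with one layer of $\bar\cA_V$. Taking the orthogonal complement of these two spaces gives an isomorphism of symplectic $R$-modules
\[
P_{|t|\le r}\cong\cA_V\oplus P',
\]
where $P'$ is the Pauli space of a set of qudits in a slab. The $Z$ operators on the left give a Lagrangian direct summand on the right.

Each hyperbolic plane added to $V$, with $h=0$, adds to $(C^m,\Xi)$ a standard symplectic module of positive rank. After adding enough planes to absorb $P'$, we find that $(C^m,\Xi)$ itself has a free Lagrangian direct summand $\Lambda$.

Let $f$ be the inclusion of the subcomplex $L=\Lambda\oplus C^{m+1}\oplus\dots\oplus C^{2m}$. The perfect pairing $\omega_0$ vanishes on $L$, and
\begin{equation}\label{eq:ses}
0\to L\to C\xrightarrow{\ \omega_0\ }L^*\to0
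\end{equation}
is exact. By Eq.~\eqref{eq:psi0}, the restriction $\kappa$ of $\chi+\chi^\T$ to $L$ satisfies $\partial\kappa=f^*\omega$. The substitution $\lambda\mapsto\lambda-(\chi+\chi^\T)(c,\cdot)$ replaces $(\omega,\kappa)$ by $(\omega_0,0)$ in Eq.~\eqref{eq:T}. It identifies $\cT$ with the total complex of \eqref{eq:ses}, which is acyclic.
\end{proof}

\subsection{Descent in dimension}

\begin{lemma}\label{lem:descent}
A filling in dimension $D\ge1$ gives a filling $(L',f',\kappa')$ in dimension $D-1$. If $p=2$, then $\kappa'(l,l)=0$ for all $l$.
\end{lemma}

\begin{proof}
\emph{Cutting.} Let $C_-$ be the cochain complex of the half-space $t\le0$, with action $\psi_-$ and symmetrization $\omega_-$. Let $\rho:C_-\to C'$ be restriction to the boundary $\ZZ^{D-1}$, whose data we mark with primes. Stokes' formula gives $\partial\psi_-=\rho^*\psi'$, and hence $\partial\omega_-=\rho^*\omega'$.

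Let $r$ exceed the ranges of $f$ and of the differential of $L$, and let $i_0$ be the top degree of $L$. The basis vectors of degree $i$ and height $t\le-r(i_0+2-i)$ span a subcomplex $L_-$, and $f(L_-)$ stays away from the boundary. So Eq.~\eqref{eq:T}, applied to $L_-$, $C_-$ and $\omega_-$, defines a complex $\cT_-$ of free $R'$-modules. Restriction of the middle component is a surjective chain map $\rho:\cT_-\to C'$. By Eq.~\eqref{eq:dOmega}, the pairing $\Omega_-=\omega_-+e+e^\T$ satisfies $\partial\Omega_-=\rho^*\omega'$. We show that $(\cT_-,\rho,\Omega_-)$ is a filling, up to homotopy equivalence.

\emph{Duality.} As $\rho$ is surjective, $\Cone(\rho)$ has the cohomology of $\ker\rho$, and the duality map becomes $\Omega_-:\ker\rho\to\cT_-^*$. This map respects the three-step filtrations coming from Eq.~\eqref{eq:T}. On the two outer pieces it is $\pm1$. On the middle piece it is $\omega_-:\ker(C_-\to C')\to C_-^*$.

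The source of this last map computes the compactly supported cohomology of an open half-space, which is $V$ in degree $D$. The target computes the homology of a half-space, which is $V^*$ in degree $0$. Evaluation on a constant $0$-cochain $v$ gives $\omega_-(c,v)=b(\int c,v)$, so the induced map is the isomorphism $b$. By the five lemma, the duality map is an isomorphism on cohomology.

\emph{Finiteness.} The complex $\cT$ is bounded, free and acyclic, so it has a local contracting homotopy $\eta$. Far below the boundary, $\cT_-$ coincides with $\cT$. Let $\theta$ project onto the basis vectors below a sufficiently negative height. Then
\[
\pi=1-\delta\eta\theta-\eta\theta\delta
\]
is a chain map of $\cT_-$ that is homotopic to the identity and kills all basis vectors outside a slab. This has two consequences.

First, the image of $\pi$ is finitely generated over the Noetherian ring $R'$, and therefore so is the cohomology of $\cT_-$. By Hilbert's syzygy theorem, finitely generated $R'$-modules have finite free resolutions. Hence there is a quasi-isomorphism $g:L'\to\cT_-$ from a bounded complex of finitely generated free $R'$-modules. It is a homotopy equivalence, since both complexes are bounded and free.

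Second, identify $\operatorname{Hom}_{R'}(\cT_-,R')$ with the functionals that have finite support in each layer. The transpose of $\pi$ maps it into $\cT_-^*$, and the transposed homotopy preserves both complexes. So the inclusion of $\cT_-^*$ is a homotopy equivalence, and therefore so is $g^*:\cT_-^*\to L'^*$.

Set $f'=\rho g$ and $\kappa'=g^*\Omega_-$. Their duality map is the composite $\Cone(\rho g)\to\Cone(\rho)\to\cT_-^*\to L'^*$ of three isomorphisms on cohomology, so we have a filling. Finally, $\Omega_-$ is the sum of $\psi_-+e$ and its transpose. It therefore vanishes on the diagonal when $p=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Suppose that $\alpha_V$ is trivial. Adding hyperbolic planes does not change the Witt class of $V$. So Lemma~\ref{lem:start} and $2m$ applications of Lemma~\ref{lem:descent} give a filling $(L',f',\kappa')$ in dimension zero, where $C=V$ and $\omega=b$. By duality, the long exact sequence of $\Cone(f')$ contains
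\[
H^0(L')\xrightarrow{\ f'\ }V\xrightarrow{\ v\,\mapsto\, b(v,f'\cdot)\ }H^0(L')^* .
\]
Its exactness says that $I=f'(H^0(L'))$ satisfies $I=I^\perp$. For odd $p$, it follows that $q=b/2$ vanishes on $I$.

For $p=2$, let $(L,f,\kappa)$ be the filling in dimension one from which $L'$ was built. Since $2m\ge2$, it was itself produced by Lemma~\ref{lem:descent}, so $\kappa(l,l)=0$. Each element of $I$ is $\rho c$ for a cocycle $(l,c,\lambda)\in\cT_-^0$. By Eq.~\eqref{eq:T},
\[
\delta l=0,\qquad \delta c=fl,\qquad \omega_-(c,f\,\cdot)=\kappa(l,\cdot)+\lambda\circ\delta .
\]
Evaluating the last equation on $l$ gives $\omega_-(c,\delta c)=0$. Stokes' formula then gives
\[
q(\rho c)=(\partial\psi_-)(c,c)=\psi_-(\delta c,c)+\psi_-(c,\delta c)=\omega_-(c,\delta c)=0 .
\]

In both cases $V$ has a subspace $I=I^\perp$ on which $q$ vanishes, so $V$ is zero in $W(\FF_p)$. The homomorphism \eqref{eq:hom} is therefore injective. By Haah's theorem the two groups are finite and of the same order, so it is an isomorphism.

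The Witt groups of prime fields are classical; see Ref.~\cite{HaahClass}. The group $W(\FF_2)=\ZZ_2$ is generated by the 3-fermion form. For odd $p$ the forms $kv^2$ generate $W(\FF_p)$. Each has order $2$ if $p\equiv1\pmod4$, where $W(\FF_p)=\ZZ_2\times\ZZ_2$, and order $4$ if $p\equiv3\pmod4$, where $W(\FF_p)=\ZZ_4$. This gives the orders in Table~\ref{tab:summary}. \hfill$\square$

\section{Discussion}

Ref.~\cite{SYWTC} asks for a circuit that relates the two constructions directly. Equation~\eqref{eq:key} provides one in every dimension, for a suitable choice of separators. The passage between choices of separators is the only place where the Bass--Heller--Swan theorem is used.

The last step of Sec.~\ref{sec:order} shows why qubits need $d\ge3$. Clifford circuits preserve commutators but no quadratic refinement of them, and the condition $q|_I=0$ is recovered only after two descents.

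Our nontriviality statement concerns Clifford circuits. Nontriviality under arbitrary circuits in dimension $4l-1$ is a separate question, left as a conjecture in Ref.~\cite{SYWTC}. For $d=3$ it is the subject of Ref.~\cite{Yang3d} for odd $p$ and of Ref.~\cite{KLH} for the 3-fermion QCA. The argument here does not address it.

\begin{thebibliography}{99}

\bibitem{GNVW} D.~Gross, V.~Nesme, H.~Vogts and R.~F.~Werner, ``Index theory of one dimensional quantum walks and cellular automata,'' Commun. Math. Phys. \textbf{310}, 419 (2012).

\bibitem{FH} M.~Freedman and M.~B.~Hastings, ``Classification of quantum cellular automata,'' Commun. Math. Phys. \textbf{376}, 1171 (2020).

\bibitem{WW} K.~Walker and Z.~Wang, ``(3+1)-TQFTs and topological insulators,'' Front. Phys. \textbf{7}, 150 (2012).

\bibitem{HFH} J.~Haah, L.~Fidkowski and M.~B.~Hastings, ``Nontrivial quantum cellular automata in higher dimensions,'' Commun. Math. Phys. \textbf{398}, 469 (2023), arXiv:1812.01625.

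\bibitem{Haah3d} J.~Haah, ``Clifford quantum cellular automata: Trivial group in 2D and Witt group in 3D,'' J. Math. Phys. \textbf{62}, 092202 (2021), arXiv:1907.02075.

\bibitem{Shirley} W.~Shirley, Y.-A.~Chen, A.~Dua, T.~D.~Ellison, N.~Tantivasadakarn and D.~J.~Williamson, ``Three-dimensional quantum cellular automata from chiral semion surface topological order and beyond,'' PRX Quantum \textbf{3}, 030326 (2022).

\bibitem{HaahClass} J.~Haah, ``Topological phases of unitary dynamics: Classification in Clifford category,'' Commun. Math. Phys. \textbf{406} (2025), arXiv:2205.09141.

\bibitem{FHH} L.~Fidkowski, J.~Haah and M.~B.~Hastings, ``A QCA for every SPT,'' arXiv:2407.07951.

\bibitem{SYWTC} M.~Sun, B.~Yang, Z.~Wang, N.~Tantivasadakarn and Y.-A.~Chen, ``Clifford quantum cellular automata from topological quantum field theories and invertible subalgebras,'' arXiv:2509.07099.

\bibitem{HaahISA} J.~Haah, ``Invertible subalgebras,'' Commun. Math. Phys. \textbf{403}, 661 (2023).

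\bibitem{Pumping} L.~Fidkowski and M.~B.~Hastings, ``Pumping chirality in three dimensions,'' arXiv:2309.15903.

\bibitem{NonClifford} M.~Sun, Z.~Wang, B.~Yang, N.~Tantivasadakarn and Y.-A.~Chen, ``Non-Clifford quantum cellular automata from invertible topological quantum field theories,'' arXiv:2607.21697.

\bibitem{Semion} Y.-A.~Chen, M.~Sun, N.~Tantivasadakarn, Z.~Wang and B.~Yang, ``Invertible subalgebras for chiral semion topological order,'' arXiv:2610.18953.

\bibitem{Ranicki} A.~Ranicki, ``The algebraic theory of surgery I. Foundations,'' Proc. London Math. Soc. (3) \textbf{40}, 87 (1980).

\bibitem{Novikov} S.~P.~Novikov, ``Algebraic construction and properties of Hermitian analogs of $K$-theory over rings with involution from the viewpoint of Hamiltonian formalism I, II,'' Math. USSR Izv. \textbf{4} (1970).

\bibitem{RanickiLower} A.~Ranicki, ``Algebraic $L$-theory II: Laurent extensions,'' Proc. London Math. Soc. (3) \textbf{27}, 126 (1973); \emph{Lower $K$- and $L$-theory} (Cambridge University Press, 1992).

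\bibitem{YangCat} B.~Yang, ``Categorifying Clifford QCA,'' arXiv:2504.14811.

\bibitem{Steenrod} N.~E.~Steenrod, ``Products of cocycles and extensions of mappings,'' Ann. Math. \textbf{48}, 290 (1947).

\bibitem{ChenTata} Y.-A.~Chen and S.~Tata, ``Higher cup products on hypercubic lattices: Application to lattice models of topological phases,'' J. Math. Phys. \textbf{64}, 091902 (2023). We follow the sign conventions of Appendix~B of Ref.~\cite{SYWTC}.

\bibitem{BHS} H.~Bass, A.~Heller and R.~G.~Swan, ``The Whitehead group of a polynomial extension,'' Publ. Math. IH\'ES \textbf{22}, 61 (1964).

\bibitem{Yang3d} B.~Yang, ``Three-dimensional quantum cellular automata that are not stably circuits,'' arXiv:2610.40235.

\bibitem{KLH} J.~Kwan, D.~M.~Long and J.~Haah, ``Nontriviality proof of the three-fermion QCA in 3d,'' arXiv:2612.04519.

\end{thebibliography}

\end{document}
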